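\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\K{{\mathbb K}}
\newcommand\A{{\mathcal A}}
\newcommand\AV{{\mathcal {AV}}}
\newcommand\V{{\mathcal V}}
\newcommand\D{{\mathcal D}}
\newcommand\LL{{\mathcal L}}
\newcommand\NN{{\mathcal N}}
\newcommand\HH{{\mathcal H}}
\newcommand\EE{{\mathcal E}}
\newcommand\m{{\mathfrak m}}
\newcommand\q{{\mathfrak q}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\GK{\operatorname{GKdim}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}

\begin{document}

\title[Simple $\AV$-modules over vector fields]
{Simple $\AV$-modules as modules for the Lie algebras of vector fields on affine varieties}
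\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ and $\V$ be the functions and the vector fields on a smooth irreducible affine variety of dimension $N$. We prove that a simple $\AV$-module of Gelfand--Kirillov dimension less than $2N$ stays simple over $\V$ unless it is a term of the de Rham complex of a simple $\D$-module, and in that case we find all its $\V$-submodules. The bound $2N$ is optimal on every variety. A key step is that finitely generated $\AV$-modules in this range, in particular holonomic ones, are differentiable.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth irreducible affine variety of dimension $N$. Most known representations of the Lie algebra $\V$ of vector fields on $X$ come from $\AV$-modules, on which the algebra $\A$ of functions acts as well \cite{BFN}. It is natural to ask when a simple $\AV$-module stays simple once the action of $\A$ is forgotten. Billig, Nilsson and Zaidan \cite{BNZ} proved that it does for the gauge modules attached to a simple finite-dimensional $\gl_N$-module $U$, provided $U$ is not an exterior power of the natural module. This extended a theorem of Eswara Rao for the torus \cite{E}.

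On the torus and the affine space, Liu, L\"u and Zhao \cite{LLZ} settled the question for tensor products of a simple $\D$-module and a simple $\gl_N$-module, including the submodules in the exceptional case. Liu and Li \cite{LL} treated tensor products of higher order on the line. For general $X$, the strongest result we know is due to Billig and Rocha \cite{BR2}. Over an uncountable field they show that a simple $\AV$-module which is both \emph{holonomic} (of Gelfand--Kirillov dimension $N$) and \emph{differentiable} is locally simple over $\V$, unless it is associated with an exterior power. Billig and Bouaziz \cite{BB} conjectured that holonomic modules are always differentiable. This was known for modules of finite rank over $\A$ \cite{BoR} and for the affine space \cite{BR1}.

Our goal is to find the full range of growth in which the theorem of \cite{BNZ} holds. Let $M$ be a simple $\AV$-module, and assume \emph{either} that $\GK M<2N$ \emph{or} that $M$ is differentiable, of any growth. We prove (Theorem \ref{main}) that $M$ is reducible over $\V$ if and only if $M\cong\Omega^k\otimes_\A P$ for a simple $\D$-module $P$, where $0<k<N$, or $k=0$ and $P\cong\A$, or $k=N$ and $P$ has non-zero top de Rham cohomology. We also list all $\V$-submodules in these cases. The ground field may be countable, and $M$ is not assumed to be a tensor product.

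As in \cite{BNZ} and \cite{LLZ}, we recover multiplication by functions from products of vector fields. For differentiable modules one quadratic identity is enough. The harder part is Theorem \ref{growth}: every finitely generated $\AV$-module with $\GK M<2N$ is differentiable. For modules over $\A\#U(\V)$ this contains the conjecture of \cite{BB}. Its proof begins with a dimension count modelled on Joseph's proof of the Bernstein inequality (see \cite{KL}), and uses the differentiators and the $\A$-cover of Billig and Futorny \cite{BF}. The count only yields relations valid up to a finite degree, and the main point is that they propagate to all degrees.

We also show that the hypothesis cannot simply be dropped. On every $X$ there is a simple $\AV$-module of Gelfand--Kirillov dimension exactly $2N$ which is reducible over $\V$ and does not occur in any de Rham complex.

Section 2 fixes notation and contains two general lemmas. In Section 3 we prove that modules of small growth are differentiable. In Section 4 we reduce the question of simplicity to the de Rham complex, which we analyze in Section 5, where the main theorem is stated. Section 6 gives the example of dimension $2N$.

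\section{Definitions and Notations}

The field $\K$ is algebraically closed of characteristic $0$, and $N=\dim X\geq1$. We write $\Omega^k$ for the $k$-forms on $X$, $\D$ for the algebra of differential operators, and $\m_p\subset\A$ for the ideal of a point $p$. Fix generators $x_1,\ldots,x_n$ of $\A$, and let $\A_r$ be the span of the monomials of degree at most $r$.

An \emph{$\AV$-module} is an $\A$-module $M$ with a representation $\rho$ of $\V$ such that $[\rho(\eta),f]=\eta(f)$ for $\eta\in\V$, $f\in\A$. Equivalently, it is a module over $\A\#U(\V)$. For a module $M$ over an associative algebra, $\GK M$ is the supremum of $\limsup_r \log_r\dim(B^rS)$ over finite-dimensional subspaces $B\ni1$ of the algebra and $S$ of $M$.

Let $\Delta$ be the kernel of the multiplication $\A\otimes\A\to\A$. Put $\delta f=1\otimes f-f\otimes1$ and $J^s=\Delta^s(\A\otimes\V)$. By polarization, $J^s$ is spanned over $\A$ by the elements $(\delta f)^s(1\otimes\eta)$. We let $f\otimes\eta$ act on an $\AV$-module as $f\rho(\eta)$.

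\begin{definition}[\cite{BB}]
An $\AV$-module $M$ is differentiable if $J^sM=0$ for some $s\geq 1$.
\end{definition}

The modules with $J^1M=0$ are exactly the $\D$-modules. The following facts are immediate from the Leibniz rule. The space $J^1$ is a Lie algebra over $\A$ for the bracket induced by $[f\otimes\eta,g\otimes\mu]=fg\otimes[\eta,\mu]$, and it is represented on $M$ by $\A$-linear operators. We have $[J^s,J^t]\subset J^{s+t-1}$, and the operators from $J^s$ are normalized by $\rho(\V)$. Hence
$$M_{[s]}=\{v\in M \mid J^sv=0\}$$
is an $\AV$-submodule for every $s\geq1$.

Let $p:\A\to\Lambda$ be a homomorphism of commutative $\K$-algebras. Put $z_i=1\otimes x_i-p(x_i)\otimes1$ and $\LL^s=(z_1,\ldots,z_n)^s(\Lambda\otimes\V)$. If $p$ is a point of $X$, then $\LL^s=\m_p^s\V$. If $p$ is the identity map of $\A$, then $\LL^s=J^s$. The next lemma rests on a well-known type of bracket identity (cf.\ \cite{AR}).

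\begin{lemma}\label{gen}
There is a finite-dimensional subspace $E\subset\V$ with $\A E=\V$ such that $fgE\subset[fE,gE]$ for all $f,g\in\Lambda\otimes\A$. Consequently, for $s\geq1$ the spaces $z^\alpha E$ with $s\leq|\alpha|<2s$ generate $\LL^s$ as a Lie algebra over $\Lambda$, and $\LL^{2s}\subset[\LL^s,\LL^s]$.
\end{lemma}

\begin{proof}
For $\theta\in\V$ and $a\in\A$ we have
$$[f\theta,ag\theta]-[af\theta,g\theta]=2fg\,\theta(a)\theta.$$
The fields $\theta(a)\theta$ span every tangent space, so finitely many of them, $\xi_j=\theta_j(a_j)\theta_j$, generate $\V$ over $\A$. Choose $c$ so that all $\theta_j$ and $a_j\theta_j$ lie in $\sum_i\A_c\xi_i$, and put $E=\sum_i\A_{2c}\xi_i$. A monomial $b\in\A_{2c}$ factors as $b'b''$ with $b',b''\in\A_c$. The identity, applied to $fb'$ and $gb''$, gives $fgb\xi_j\in[fE,gE]$. The remaining claims follow because $\LL^s$ is spanned over $\Lambda$ by the $z^\alpha E$ with $|\alpha|\geq s$.
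\end{proof}

The second lemma is the usual argument behind Kashiwara's equivalence.

\begin{lemma}\label{count}
Let $\q\subset\A$ be a prime ideal, $e=\dim\A/\q$, and let $\mathfrak b\not\subset\q$ be an ideal. There exist $u_1,\ldots,u_e\in\A$ and $\theta_1,\ldots,\theta_{N-e}\in\mathfrak b\V$ with the following property. Suppose that $\A$ and $\mathfrak b\V$ act compatibly on $M$, and that $v_1,\ldots,v_l\in M$ are killed by $\q$ and linearly independent over $\A/\q$. Then the vectors $\theta^\alpha u^\beta v_i$ are linearly independent over $\K$.
\end{lemma}

\begin{proof}
Take $u_1,\ldots,u_e$ algebraically independent modulo $\q$. The subvariety defined by $\q$ is generically smooth, so there are $y_1,\ldots,y_{N-e}\in\q$, $\theta_i\in\V$ and $g\notin\q$ with $\theta_i(y_j)\equiv g\delta_{ij}\pmod\q$. Multiplying by an element of $\mathfrak b\setminus\q$, we may assume $\theta_i\in\mathfrak b\V$. If $\q v=0$ and $|\alpha'|\leq|\alpha|$, moving $y^\alpha$ to the right gives
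\begin{equation}\label{kash}
y^\alpha\theta^{\alpha'}v=\delta_{\alpha\alpha'}\,\alpha!\,(-g)^{|\alpha|}v.
\end{equation}
Suppose $\sum\theta^\alpha v_\alpha=0$ with $v_\alpha\in\sum_i\K[u]v_i$ not all zero. Choose $\alpha$ with $v_\alpha\neq0$ and $|\alpha|$ maximal. Applying $y^\alpha$ gives $g^{|\alpha|}v_\alpha=0$, contrary to the independence of the $v_i$.
\end{proof}

\section{Modules of Small Growth}

Fix a point $p\in X$, and put $\m=\m_p$ and $\LL=\m\V$. Call a vector of an $\LL$-module \emph{smooth} if it is killed by $\m^s\V$ for some $s$. Most of this section is devoted to the following statement.

\begin{proposition}\label{smooth}
Every non-zero $\LL$-module $W$ with $\GK W<N$ contains a non-zero smooth vector.
\end{proposition}

We argue by contradiction. Until the proposition is proved, we assume that $W=U(\LL)w_0\neq0$ has no non-zero smooth vectors and that $\GK W<N$. We may also assume that all $x_i\in\m$.

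Put $\V_r=\A_rE$ and $\LL_r=\LL\cap\V_r$. Let $W_r$ be the span of the vectors $\eta_1\cdots\eta_jw_0$ with $j\leq r$ and $\eta_i\in\LL_1$. The space $\LL_r$ is the sum of $\LL_0$ and the $x^\alpha E$ with $1\leq|\alpha|\leq r$, so Lemma \ref{gen} gives $\LL_rW_j\subset W_{j+r}$ for $r\geq1$. By assumption, $\dim W_r=O(r^\gamma)$ for some $\gamma<N$.

Regard $\V\otimes\V$ as an $\A\otimes\A$-module, and let $\pi:\LL\otimes\LL\to U(\LL)$ be the multiplication. Denote the flip of tensor factors by $*$. The bracket involves only first derivatives, so for $\omega\in\LL\otimes\LL$ we have
\begin{equation}\label{flip}
\pi(\omega)=\pi(\omega^*)\qquad\text{if }\omega\in\Delta^2(\V\otimes\V).
\end{equation}
We keep track of relations that hold up to a finite degree by means of the spaces
$$\NN(R)=\{F\in\m\otimes\m \mid \pi\big(F(\V_R\otimes\V_R)\big)W_R=0\},$$
which decrease with $R$. For $\eta\in\LL$ let $\bar\eta$ be the derivation $\eta\otimes1+1\otimes\eta$ of $\A\otimes\A$. There is a constant $c_\eta$ such that
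\begin{equation}\label{NN}
(\A_r\otimes\A_r)\,\NN(R+r)\subset\NN(R),\qquad \bar\eta\,\NN(R+c_\eta)\subset\NN(R).
\end{equation}
The first inclusion is clear. The second follows from
$\pi(\bar\eta(F)\omega)=[\eta,\pi(F\omega)]-\pi(F\,(\operatorname{ad}\eta)\omega)$.

Let $\mathfrak a=(\m\otimes\m)\Delta$. This ideal is generated by the set $\HH$ of the $n^3$ elements $H_{ijl}=(x_l\otimes x_j)\,\delta x_i\in\A_2\otimes\A_2$. We write $\HH^m$ for the set of products of $m$ elements of $\HH$.

\begin{lemma}\label{approx}
For every $C\geq1$ we have $\HH^m\subset\NN(Cm)$ for all sufficiently large $m$.
\end{lemma}

\begin{proof}
Let $\mathfrak n$ be the set of $H\in\m\otimes\m$ such that, for every $C$, we have $H^m\in\NN(Cm)$ for all large $m$. By \eqref{NN} and the binomial formula, $\mathfrak n$ is an ideal, and it contains every element of $\m\otimes\m$ that has a power in $\mathfrak n$. An element of $\HH^m$ is the $\lfloor m/n^3\rfloor$-th power of an element of $\HH$ times an element of $\A_{2m}\otimes\A_{2m}$. So it is enough to prove $\mathfrak a\subset\mathfrak n$. By the Nullstellensatz, it suffices to fix points $q_1,q_2$ with $p,q_1,q_2$ distinct and to find $H\in\mathfrak n$ with $H(q_1,q_2)\neq0$.

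\smallskip
\emph{Step 1: multiplying a relation by functions.} Fix $\theta\in\LL$ and $a\in\A$. Put
$$\langle F\rangle=\pi(F(\theta\otimes\theta)),\qquad \sigma=a\otimes1+1\otimes a,\qquad \omega=\theta(a)\theta\otimes\theta(a)\theta.$$
With $\theta'=\theta\otimes1$ and $\theta''=1\otimes\theta$, define a product on $\A\otimes\A$ by
$$G\star F=G\,\theta'\theta''(F)-\theta'(G)\theta''(F)-\theta''(G)\theta'(F)+F\,\theta'\theta''(G).$$
If $G=\sum g_i\otimes g_i'\in\Delta^3$ is symmetric, then
$$\sum_i[g_i\theta,[g_i'\theta,\langle F\rangle]]=2\langle G\star F\rangle.$$
Indeed, the terms in which both brackets act on the same factor of $\langle F\rangle$ involve at most two derivatives of $G$, restricted to the diagonal, and so vanish. Each of the other two terms equals $\langle G\star F\rangle$. The Leibniz rule also gives
$$G\star(\sigma^2F)-2(\sigma G)\star(\sigma F)+(\sigma^2G)\star F=8\,(\theta(a)\otimes\theta(a))\,GF.$$
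These identities imply that there is a constant $c$, depending on $\theta$ and $a$, with the following property.
\begin{itemize}
\item[$(\ast)$] If $F$ is symmetric and $\langle F\rangle$, $\langle\sigma F\rangle$, $\langle\sigma^2F\rangle$ kill $W_R$, then $\pi(GF\omega)$ kills $W_{R-2r-c}$ for all $G\in\Delta^3\cap(\A_r\otimes\A_r)$.
\end{itemize}
For symmetric $G$ this is what the identities say. For antisymmetric $G$ we have $\pi(GF\omega)=0$ by \eqref{flip}.

\smallskip
\emph{Step 2: finding a relation.} By the Chinese remainder theorem, there are finitely many pairs $(\theta_j,a_j)$ whose tensors $\omega_j$ span $T_{q_1}X\otimes T_{q_2}X$. By Nakayama's lemma there is $H_0\in\A\otimes\A$ with $H_0(q_1,q_2)\neq0$ and $H_0(\V\otimes\V)\subset\sum_j\Delta^3\omega_j$. Choose $t_1,\ldots,t_N\in\A$ with linearly independent differentials at both $q_1$ and $q_2$, and with $t_1(q_1)\neq t_1(q_2)$. Choose $h\in\m$, non-zero at $q_1$ and $q_2$, such that all $h\partial_i\in\LL$, where $\partial_i=\partial/\partial t_i$. Put
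$$H=H_0\,(h\otimes h)\,\delta t_1 .$$
Then $H\in\m\otimes\m$ and $H(q_1,q_2)\neq0$. Expressing the finite-dimensional space $H(E\otimes E)$ through the $\omega_j$, we find a constant $c'$ such that for all $r$
\begin{equation}\label{Hom}
H(\V_r\otimes\V_r)\subset\sum_j\big(\Delta^3\cap(\A_{r+c'}\otimes\A_{r+c'})\big)\,\omega_j.
\end{equation}

Fix $C\geq 1$. Consider the polynomials $F$ in the $2N$ variables $t_i\otimes1$, $1\otimes t_i$ that satisfy $F^*=F$ and have degree at most $(m-1)/2$. The dimension of this space grows like $m^{2N}$. For each pair $(\theta_j,a_j)$, the operators $\langle F\rangle,\langle\sigma F\rangle,\langle\sigma^2F\rangle$ map $W_{4Cm}$ into $W_{O(m)}$. Requiring all of them to kill $W_{4Cm}$ thus imposes $O(m^{2\gamma})$ linear conditions on $F$. Since $\gamma<N$, there is a solution $F\neq0$ for all large $m$. By $(\ast)$ and \eqref{Hom}, $HF\in\NN(Cm)$ for large $m$.

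\smallskip
\emph{Step 3: removing $F$.} For $\eta\in\LL$ we have
$$\overline{t_1\eta}-(t_1\otimes1)\bar\eta=\delta t_1\,(1\otimes\eta),\qquad (1\otimes t_1)\bar\eta-\overline{t_1\eta}=\delta t_1\,(\eta\otimes1).$$
Hence, if $\partial$ is one of $\partial_i\otimes1$, $1\otimes\partial_i$, then $\Theta=H\partial$ is an $\A\otimes\A$-linear combination of derivations $\bar\eta$ with $\eta\in\LL$. Moreover,
$$H\,\Theta(H^kF)-k\,\Theta(H)H^kF=H^{k+2}\,\partial F.$$
By \eqref{NN} there is a constant $c''$, independent of $k$, $F$ and $R$, such that $H^kF\in\NN(R+c'')$ implies $H^{k+2}\partial F\in\NN(R)$. After $\deg F$ suitable differentiations, the polynomial of Step 2 becomes a non-zero constant. Therefore $H^{1+2\deg F}\in\NN((C-c'')m)$. As $1+2\deg F\leq m$, we get $H^m\in\NN((C-c''')m)$ for large $m$, with $c'''$ independent of $C$. Since $C$ is arbitrary, $H\in\mathfrak n$.
\end{proof}

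For $\mu\in\LL$ and $w\in W$ define $\psi_{\mu,w}\in\Hom_\K(\A,W)$ by $\psi_{\mu,w}(f)=(f\mu)w$. These maps span the $\A$-cover $\widehat W$ of \cite{BF}. Let $\widehat W_r$ be the span of the $\psi_{\mu,w}$ with $\mu\in\LL_r$ and $w\in W_r$. The next lemma is where we use the absence of smooth vectors.

\begin{lemma}\label{step}
Suppose that $\HH^m\subset\NN(R)$, $D\geq2nm$ and $D+r\leq R$. If $\psi\in\widehat W_r$ vanishes on $\A_{D-1}$, then it vanishes on $\A_D$.
\end{lemma}

\begin{proof}
A monomial $f$ of degree $D$ has the form $x_i^{2m}f'$ for some $i$. For each $l$ we have
$$H_{iil}^m=x_l^m\otimes x_i^{2m}+\sum_{k<2m}g_k\otimes x_i^k,\qquad g_k\in\m.$$
If $\xi\in\V_R$, $\mu\in\LL_r$ and $w\in W_r$, then $\pi(H_{iil}^m(\xi\otimes f'\mu))w=0$. Summing over the terms of $\psi$, we obtain
$$(x_l^m\xi)\,\psi(f)=-\sum_{k<2m}(g_k\xi)\,\psi(x_i^kf')=0.$$
So $\psi(f)$ is killed by $\sum_lx_l^m\V_R$, which contains $x^\alpha E$ whenever $nm\leq|\alpha|<2nm$. By Lemma \ref{gen}, $\psi(f)$ is killed by $\m^{nm}\V$. Thus it is smooth, and hence zero.
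\end{proof}

\begin{lemma}\label{exact}
There exists $m_0$ such that $\pi(\mathfrak a^{m_0}(\V\otimes\V))W=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{approx}, there is $m_0\geq2$ such that $\HH^m\subset\NN(10nm)$ for all $m\geq m_0$. The span $Y$ of $\HH^{m_0}(E\otimes E)$ is stable under the flip and lies in $\LL_{2m_0}\otimes\LL_{2m_0}$. We claim that
$$\pi((f\otimes g)\omega)\,w_0=0$$
for all $\omega\in Y$ and all monomials $f,g$. We use induction on $\deg f+\deg g$. By \eqref{flip} we may assume that $D=\deg f\geq\deg g$.

If $D<2nm_0$, the claim follows from $\HH^{m_0}\subset\NN(10nm_0)$. Otherwise put $m=\lfloor D/2n\rfloor\geq m_0$ and $r=D+2m_0$. The map $\psi(f')=\pi((f'\otimes g)\omega)w_0$ belongs to $\widehat W_r$, and by induction it vanishes on $\A_{D-1}$. Since $D+r\leq8nm+2m\leq10nm$, Lemma \ref{step} gives $\psi(f)=0$. This proves the claim.

Thus $\pi(\mathfrak a^{m_0}(\V\otimes\V))$ kills $w_0$. This space is stable under $\operatorname{ad}\LL$, so it kills $U(\LL)w_0=W$.
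\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth}]
By Lemma \ref{exact}, we may apply Lemma \ref{step} with $m=m_0$ and arbitrary $R$. Hence every $\psi\in\widehat W$ is determined by its restriction to $\A_{2nm_0}$. For $\psi\in\widehat W_r$ this restriction takes values in $W_{2r+2nm_0}$. Therefore $\dim\widehat W_r=O(r^\gamma)$.

The formulas $(g\psi)(f)=\psi(gf)$ and $(\theta\psi)(f)=\theta\,\psi(f)-\psi(\theta(f))$ define compatible actions of $\A$ and $\LL$ on $\Hom_\K(\A,W)$. We have
$$g\psi_{\mu,w}=\psi_{g\mu,w},\qquad\theta\psi_{\mu,w}=\psi_{[\theta,\mu],w}+\psi_{\mu,\theta w}.$$
So $\widehat W$ is a submodule, and each $g$ or $\theta$ shifts the filtration $\widehat W_r$ by a bounded amount.

Since $w_0$ is not smooth and $\LL$ is finitely generated over $\A$, some $\psi_{\mu,w_0}$ is not killed by any power of $\m$. The module $\A\psi_{\mu,w_0}$ then contains an element whose annihilator is a prime $\q\neq\m$. Lemma \ref{count}, with $\mathfrak b=\m$, produces $\binom{r+N}{N}$ linearly independent vectors in $\widehat W_{O(r)}$. This contradicts $\gamma<N$.
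\end{proof}

\begin{theorem}\label{growth}
Let $M$ be an $\AV$-module with $\GK M<2N$. Then $M=\bigcup_sM_{[s]}$. In particular, if $M$ is finitely generated, then it is differentiable.
\end{theorem}

\begin{proof}
We first show that $M^\circ=\bigcup_sM_{[s]}$ is non-zero whenever $M\neq0$. Let $\q$ be maximal among the annihilators in $\A$ of non-zero vectors. Then $\q$ is prime, and $M_0=\{v\mid\q v=0\}$ is torsion-free over $\A/\q$ and stable under $J^1$. Let $K$ be an algebraic closure of the fraction field of $\A/\q$. The map $\A\to K$ is a point $p$ of the smooth irreducible variety $X_K$, whose Lie algebra of vector fields is $\V_K=K\otimes\V$. The sequence of $\A$-modules $0\to J^1\to\A\otimes\V\to\V\to0$ splits, so $K\otimes_\A J^1=\m_p\V_K$. The image of $J^s$ spans $\m_p^s\V_K$ over $K$. Thus $W=K\otimes_\A M_0$ is a non-zero module for $\m_p\V_K$.

Let $\Gamma\subset J^1$ and $S\subset M_0$ be finite-dimensional, and let $l(r)$ be the dimension of the $K$-span of $(\K+\Gamma)^rS$ in $W$. Lemma \ref{count}, with $\mathfrak b=\A$, gives $\binom{r+N}{N}l(r)$ linearly independent vectors in $B^{2r}S$, for a finite-dimensional $B\subset\A\#U(\V)$ that does not depend on $r$. Hence, over $K$,
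$$\GK W\leq\GK M-N<N.$$
Proposition \ref{smooth}, applied over $K$, gives a non-zero vector of $W$ killed by some $J^s$. Expanding it in a basis of $K$ over the fraction field and clearing denominators, we get a non-zero vector of $M_0\cap M_{[s]}$.

Now suppose $M^\circ\neq M$. Applying the above to $M/M^\circ$, we find $v\notin M^\circ$ with $J^sv\subset M^\circ$. By Lemma \ref{gen}, $J^s$ is a finitely generated Lie algebra over $\A$. Its generators send $v$ into one submodule $M_{[t]}$ with $t\geq s$, and so $J^sv\subset M_{[t]}$. Then $J^{2t}v\subset[J^t,J^t]v=0$, a contradiction.
\end{proof}

\section{Differentiable Modules}

Let $M$ be an $\AV$-module with $J^{s+1}M=0$, where $s\geq1$. For $f\in\A$ and $\eta\in\V$, let $T_j(f,\eta)$ be the operator by which $(\delta f)^j(1\otimes\eta)$ acts. Define the $\A$-linear operators
$$Q(f,\eta,\mu)=\begin{cases}T_s(f,\eta)T_s(f,\mu),&s\geq2,\\ T_1(f,\eta)T_1(f,\mu)-\eta(f)T_1(f,\mu),&s=1.\end{cases}$$

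\begin{lemma}\label{quad}
For all $f,g\in\A$ and $\eta,\mu\in\V$,
$$\sum_{i=0}^{2s}(-1)^i\binom{2s}{i}\rho(f^{2s-i}g\eta)\,\rho(f^i\mu)=(-1)^s\binom{2s}{s}\,g\,Q(f,\eta,\mu).$$
\end{lemma}

\begin{proof}
From $1\otimes f=f\otimes1+\delta f$ we get $\rho(f^i\eta)=\sum_{j\leq s}\binom ijf^{i-j}T_j(f,\eta)$. The operator $T_j$ commutes with $\A$ for $j\geq1$, and $T_0(f,\eta)=\rho(\eta)$. Hence $\rho(f^{2s-i}g\eta)\rho(f^i\mu)$ equals
\begin{multline*}
\sum_{j,l=0}^s\binom{2s-i}{j}\binom il f^{2s-j-l}\,T_j(f,g\eta)T_l(f,\mu)\\
+\sum_{l=0}^s(i-l)\binom il f^{2s-l-1}g\,\eta(f)\,T_l(f,\mu).
\end{multline*}
The alternating sum over $i$ kills polynomials in $i$ of degree less than $2s$. In the first sum only $j=l=s$ survives, with coefficient $(-1)^s\binom{2s}{s}$. In the second sum only $l=s=1$ survives, with coefficient $2$. Finally, $T_s(f,g\eta)=gT_s(f,\eta)$ because $J^{s+1}M=0$.
\end{proof}

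For a $\D$-module $P$, let $\Omega^k(P)=\Omega^k\otimes_\A P$ be the tensor product of $\AV$-modules, where $\V$ acts on forms by the Lie derivative. On $\Omega^k(P)$ we have $T_1(f,\eta)=df\wedge\iota_\eta$, where $\iota_\eta$ is the contraction. So $J^2$ acts by zero, and $Q=0$ for $s=1$.

\begin{lemma}\label{morita}
Suppose that $J^2M=0$ and that all operators $Q$ for $s=1$ vanish on $M$. Then $M\cong\bigoplus_{k=0}^N\Omega^k(P_k)$ for some $\D$-modules $P_k$. The $\AV$-module $\Omega^k(P)$ is simple if and only if $P$ is simple.
\end{lemma}

\begin{proof}
The action on $\Omega^1$ identifies $J^1/J^2$ with the Lie algebra $\Omega^1\otimes_\A\V=\End_\A\Omega^1$. Write $T(\varphi,\eta)$ for the action of $\varphi\otimes\eta$. Polarizing $Q=0$ in $f$ and using $\A$-linearity, we get
$$T(\varphi,\eta)T(\varphi',\mu)+T(\varphi',\eta)T(\varphi,\mu)=\varphi(\eta)T(\varphi',\mu)+\varphi'(\eta)T(\varphi,\mu)$$
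for all $\varphi,\varphi'\in\Omega^1$. Let $\EE$ be the quotient of $U_\A(J^1/J^2)$ by these relations. It acts on $M$ and on each $\Omega^k$. We claim that $\EE\to\prod_{k=0}^N\End_\A\Omega^k$ is an isomorphism.

This can be checked on open sets where $\Omega^1$ is free. There the map is obtained by extension of scalars from $\EE_0\to\prod_k\End(\Lambda^k\K^N)$, where $\EE_0$ is the quotient of $U(\gl_N)$ by the same relations. They include $E_{ij}^2=\delta_{ij}E_{ij}$. By the PBW theorem, $\EE_0$ is finite-dimensional. Since the $E_{ii}$ are commuting idempotents, every finite-dimensional $\EE_0$-module is a completely reducible $\gl_N$-module with weights in $\{0,1\}^N$. Its simple summands are therefore among the $\Lambda^k\K^N$. So $\EE_0$ is semisimple with exactly these simple modules, which proves the claim.

Each $\Omega^k$ is projective of positive rank. By Morita equivalence, evaluation gives an isomorphism $\bigoplus_k\Omega^k\otimes_\A P_k\to M$, where $P_k=\Hom_\EE(\Omega^k,M)$. Now $P_k$ is the submodule of the $\AV$-module $\Hom_\A(\Omega^k,M)$ killed by $J^1$. So it is a $\D$-module, and evaluation is a homomorphism of $\AV$-modules. The same decomposition, applied to submodules of $\Omega^k(P)$, shows that they are exactly the $\Omega^k(P')$ for $\D$-submodules $P'\subset P$.
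\end{proof}

\begin{proposition}\label{reduce}
If a simple differentiable $\AV$-module $M$ is reducible over $\V$, then $M\cong\Omega^k(P)$ for some $k$ and some simple $\D$-module $P$.
\end{proposition}

\begin{proof}
Let $s\geq1$ be minimal with $J^{s+1}M=0$, and let $M'$ be a proper non-zero $\V$-submodule. Both $\A M'$ and $M''=\{v\mid\A v\subset M'\}$ are $\AV$-submodules, so $\A M'=M$ and $M''=0$. By Lemma \ref{quad}, every $Q=Q(f,\eta,\mu)$ maps $M'$ into $M''=0$. As $Q$ is $\A$-linear, it vanishes on $M$.

Suppose $s\geq2$. Then $[J^s,J^s]\subset J^{s+1}$, so the operators $T_s(f,\eta)$ commute, and $Q=0$ shows that each has square zero. Finitely many of them generate the image of $J^s$ over $\A$, and these have a common non-zero null vector. Hence $M_{[s]}\neq0$, so $M_{[s]}=M$, contrary to the minimality of $s$. Thus $s=1$, and Lemma \ref{morita} applies.
\end{proof}

\section{De Rham Complex}

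Let $P$ be a simple $\D$-module, with de Rham complex
$$\Omega^0(P)\xrightarrow{\ d\ }\Omega^1(P)\xrightarrow{\ d\ }\cdots\xrightarrow{\ d\ }\Omega^N(P).$$
Let $B^k\subset Z^k\subset\Omega^k(P)$ be the image and the kernel of $d$, and put $H^k_{dR}(P)=Z^k/B^k$. By Cartan's formula $\rho(\eta)=d\iota_\eta+\iota_\eta d$, the map $d$ commutes with $\V$, and $\V Z^k\subset B^k$. For $k<N$ the map $d$ is non-zero on $\Omega^k(P)$, because the elements $d(fv)-f\,dv=df\wedge v$ span $\Omega^{k+1}(P)$.

\begin{proposition}\label{lattice}
The $\V$-submodules of $\Omega^k(P)$ are $0$, $\Omega^k(P)$, and the subspaces lying between $B^k$ and $Z^k$.
\end{proposition}

\begin{proof}
The listed spaces are submodules. For the converse, write the identity of $\Omega^1$ as $\sum_jdf_j\otimes\theta_j$. The operator
$$\varepsilon=\sum_j\big(\rho(f_j\theta_j)-f_j\rho(\theta_j)\big)=\sum_jdf_j\wedge\iota_{\theta_j}$$
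acts on $\Omega^k(P)$ as multiplication by $k$. Since $d$ commutes with $\V$, Cartan's formula gives
$$d\,\iota_\eta\varepsilon+\iota_\eta\varepsilon\,d=\sum_j\big(\rho(\eta)\rho(f_j\theta_j)-\rho(f_j\eta)\rho(\theta_j)\big).$$
On $\Omega^k(P)$ the left-hand side equals $k\rho(\eta)+\iota_\eta d$. Hence every $\V$-submodule of $\Omega^k(P)$ is stable under both $\iota_\eta d$ and $d\iota_\eta$.

Next, let $L$ be a non-zero $\V$-submodule of $\Omega^i(P)$ with $i\geq1$. The span $\iota_\V L$ is an $\AV$-submodule of $\Omega^{i-1}(P)$, because $f\iota_\eta=\iota_{f\eta}$ and $[\rho(\mu),\iota_\eta]=\iota_{[\mu,\eta]}$. It is non-zero because $\varepsilon$ is injective on $L$. By Lemma \ref{morita}, $\iota_\V L=\Omega^{i-1}(P)$.

Now let $M'\subset\Omega^k(P)$ be a non-zero $\V$-submodule. If $k\geq1$, then $M'\supset d(\iota_\V M')=B^k$, while $B^0=0$. If $M'\not\subset Z^k$, then $M'\supset\iota_\V(dM')=\Omega^k(P)$.
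\end{proof}

We now have all the ingredients of the main result.

\begin{theorem}\label{main}
Let $M$ be a simple $\AV$-module. Assume that $\GK M<2N$, or that $M$ is differentiable. Then $M$ is reducible as a $\V$-module if and only if $M\cong\Omega^k(P)$ for a simple $\D$-module $P$ and one of the following holds:
\begin{enumerate}
\item $0<k<N$;
\item $k=0$ and $P\cong\A$;
\item $k=N$ and $H^N_{dR}(P)\neq0$.
\end{enumerate}
In these cases the $\V$-submodules of $M$ are those listed in Proposition \ref{lattice}.
\end{theorem}

\begin{proof}
By Theorem \ref{growth}, $M$ is differentiable under either hypothesis. By Proposition \ref{reduce}, it remains to decide when $\Omega^k(P)$ is reducible, and we use Proposition \ref{lattice}. For $0<k<N$ we have $0\neq B^k\subset Z^k\neq\Omega^k(P)$. For $k=0$ we have $B^0=0$ and $Z^0\neq P$, so the module is reducible exactly when $Z^0\neq0$. As $Z^0=\Hom_\D(\A,P)$ and both $\D$-modules are simple, this means $P\cong\A$. For $k=N$ we have $B^N\neq0$ and $Z^N=\Omega^N(P)$, so the module is reducible exactly when $B^N\neq Z^N$.
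\end{proof}

\begin{remark}
A gauge module is finitely generated over $\A$, so it has $\GK\leq N$ whatever the fibre $U$ is. If $U$ is simple, the gauge module is a simple $\AV$-module \cite[Theorem 24]{BFN}, and it can have the form $\Omega^k(P)$ only if $U\cong\Lambda^k\K^N$. This recovers the main theorem of \cite{BNZ}. Theorem \ref{main} also decides the cases where $U$ is an exterior power or is reducible. Beyond the holonomic modules of \cite{BR2}, it applies for instance to modules built from Stafford's simple $\D$-modules of dimension $2N-1$ \cite{S}.
\end{remark}

\section{A reducible module of dimension $2N$}

We show that the bound $2N$ in Theorems \ref{growth} and \ref{main} cannot be improved on any variety. A different simple non-differentiable module, on the circle, is indicated in \cite{BR2}.

Take distinct points $p,q\in X$ and put $\LL=\m_p\V$. Let $L=\D/\D\m_q$ be the simple $\D$-module of delta functions at $q$. Restrict $L$ to $\LL$, and give it a new action of $\A$, in which $f$ acts as the scalar $f(p)$. This makes $L$ a module over $\A\#U(\LL)$. Set
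$$M=\big(\A\#U(\V)\big)\otimes_{\A\#U(\LL)}L.$$
As a $\V$-module, $M=U(\V)\otimes_{U(\LL)}L$.

\begin{theorem}
The $\AV$-module $M$ is simple, reducible over $\V$, and has $\GK M=2N$. It is not differentiable, and in particular it is not of the form $\Omega^k(P)$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, $L$ is a simple $\V$-module. Every $v\in L$ is killed by $\m_q^t\V$ for some $t$, and $\m_p^s+\m_q^t=\A$. Hence $(\m_p^s\V)v=\V v$ for all $s$. So $L$ is simple over $\LL$, and no $\m_p^s\V$ kills it.

Choose $y_i$ and $\theta_i$ as in the proof of Lemma \ref{count}, for the prime $\m_p$. The $\theta_i$ form a basis of $\V/\LL$, so $M=\bigoplus_\alpha\theta^\alpha\otimes L$. By \eqref{kash}, every non-zero $\AV$-submodule meets $1\otimes L$. It then contains $1\otimes L$ and equals $M$. Thus $M$ is simple.

The map $u\otimes v\mapsto uv$ is a surjective homomorphism of $\V$-modules $M\to L$. Its kernel contains $\theta_1\otimes v-1\otimes\theta_1v$, which is non-zero for $v\neq0$. Thus $M$ is reducible over $\V$.

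For $s\geq2$, an element $\sum f_i\otimes\eta_i\in J^s$ satisfies $\sum\eta_i(f_i)=0$, so it acts on $1\otimes L$ as the vector field $\sum f_i(p)\eta_i$. These fields run over $\m_p^s\V$. Hence $M$ is not differentiable, and $\GK M\geq2N$ by Theorem \ref{growth}.

Finally, let $v_0\in L$ be the class of $1$, and let $U_r(\V)$ and $\D_r$ be the filtrations by order. The spaces $M_r=U_r(\V)(1\otimes v_0)$ exhaust $M$, are stable under $\A$, and satisfy $\V M_r\subset M_{r+1}$. By the PBW theorem, $M_r\subset\sum_{|\alpha|\leq r}\theta^\alpha\otimes\D_rv_0$. So $\dim M_r\leq\binom{r+N}{N}^2$, and $\GK M\leq2N$.
\end{proof}

\end{document}
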